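# A short proof of Harinck's regularity theorem for nice symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an invariant distribution on the tangent space of a nice symmetric pair that is annihilated by a non-zero polynomial in the Casimir operator. Harinck proved that if it agrees with a locally integrable function on the regular set, then it agrees with that function everywhere. We give a short proof that uses no radial parts and treats all singular points alike. The idea is to measure singularities by the powers of a single invariant function.

## 1. The theorem

### Notation

Let $\mathfrak g$ be a real reductive Lie algebra with an involution $\sigma$. For a $\sigma$-stable subspace $M$, write $M^\pm$ for its $\pm1$-eigenspaces. Put $\mathfrak h=\mathfrak g^+$ and $\mathfrak q=\mathfrak g^-$. Let $H$ be the group generated by the $e^{\operatorname{ad}a}$, $a\in\mathfrak h$. Invariance under the fixed group of $\sigma$ in any Lie group with Lie algebra $\mathfrak g$ implies invariance under $H$.

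Fix a non-degenerate, invariant, $\sigma$-invariant symmetric bilinear form $B$ on $\mathfrak g$. Let $\nabla$ and $\Box=\operatorname{div}\nabla$ be the gradient and Laplacian of $B|_{\mathfrak q}$. Thus $\Box$ is the Casimir operator, written $\partial(\omega)$ in [Ha].

We write $M_x$ for the centralizer of $x$ in $M$. The open set $\mathfrak q^{\rm reg}$ consists of the semisimple $x\in\mathfrak q$ for which $\mathfrak q_x$ is a Cartan subspace.

Besides calculus and the finite-dimensional representations of $\mathfrak{sl}_2$, we use three standard facts.

**(J) Jordan decomposition** (see [Se, §1]). Each $Z\in\mathfrak q$ is uniquely a sum $A+X$ of commuting elements of $\mathfrak q$, with $A$ semisimple and $X\in[\mathfrak g,\mathfrak g]$ nilpotent. The generalized kernel of $\operatorname{ad}Z$ is the reductive algebra $\mathfrak z=\mathfrak g_A$. Its centre $\mathfrak c$ contains $A$ and consists of semisimple elements. Its derived algebra $\mathfrak s$ contains $X$. With $\mathfrak m=[A,\mathfrak g]$, the decomposition
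$$\mathfrak g=\mathfrak m\oplus\mathfrak c\oplus\mathfrak s$$
is orthogonal and is stable under $\sigma$ and $\operatorname{ad}\mathfrak z$.

**(JM) Jacobson–Morozov** [Se, Lemma 1.7]. For nilpotent $X\in\mathfrak s^-$ there are $b\in\mathfrak s^+$ and $Y\in\mathfrak s^-$ with $[b,X]=2X$, $[b,Y]=-2Y$ and $[X,Y]=b$. If $X=0$, we take $b=Y=0$.

**(O) Finite order** [Hö, Theorem 2.3.3]. A distribution of order at most $k$ is annihilated by any product of $k+1$ smooth functions that vanish on its support.

### Nice pairs

Given $Z=A+X$ and a triple $(b,X,Y)$ as above, put $U=\mathfrak s^-_Y$. By $\mathfrak{sl}_2$-theory,
$$\mathfrak s^-=[\mathfrak s^+,X]\oplus U,$$
and $U$ has a basis $w_1,\dots,w_r$ with $[b,w_i]=-n_iw_i$ for integers $n_i\ge0$. Set
$$\delta(Z)=\sum_{i=1}^r(n_i+2)-\dim\mathfrak s^-.$$
This does not depend on the triple, because $\#\{i:n_i<k\}$ is the dimension of the image of $\mathfrak s^-\cap\ker(\operatorname{ad}X)^k$ in $\mathfrak s^-/[\mathfrak s^+,X]$.

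The element $Z$ is *distinguished* if $X\neq0$ and $\mathfrak s^-_X$ contains no non-zero semisimple element. The pair $(\mathfrak g,\mathfrak h)$ is *nice* if $\delta(Z)>0$ for every distinguished $Z$.

**Theorem** (Harinck [Ha, Theorem 5.1]). *Let $(\mathfrak g,\mathfrak h)$ be nice, let $\mathcal V\subset\mathfrak q$ be open and $H$-invariant, and let $\Theta$ be an $H$-invariant distribution on $\mathcal V$. Suppose that*

1. *$P(\Box)\Theta=0$ for some non-zero complex polynomial $P$;*
2. *$\Theta=F$ on $\mathcal V\cap\mathfrak q^{\rm reg}$ for some $F\in L^1_{\rm loc}(\mathcal V)^H$.*

*Then $\Theta=F$ on $\mathcal V$.*

### Previous work

The prototype is Harish-Chandra's regularity theorem [HC1, HC2]. Van Dijk [vD] and Sekiguchi [Se] carried its methods over to symmetric pairs. Sekiguchi introduced nice pairs and showed that they have no non-zero invariant eigendistribution supported outside $\mathfrak q^{\rm reg}$.

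Levasseur–Stafford [LS], Galina–Laurent [GL] and Bellamy–Nevins–Stafford [BNS] gave $\mathcal D$-module proofs and extensions of that result, and [GL] also treats local integrability. These works impose a finite-codimensional ideal of invariant constant-coefficient operators. In rank greater than one, this is a stronger hypothesis than the single equation $P(\Box)\Theta=0$.

The only proof of the Theorem known to me is Harinck's. It restricts distributions to two successive slices, and relies on:

- Sekiguchi's formula for the radial part of $\Box$ at a semisimple point;
- van Dijk's results on its radial parts at distinguished and non-distinguished nilpotent points;
- the stratification of the nilpotent cone by finitely many orbits;
- Atiyah's calculus of degrees of singularity [At].

It then treats three cases, with separate arguments for distinguished and non-distinguished elements.

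### What is new

The proof below needs none of these four inputs and never restricts a distribution to a slice. It rests on two observations.

First, a trace computation shows that in a nice pair $\delta(Z)>0$ for *every* non-regular $Z$. So one analytic argument covers all singular points.

Second, near a suitable point, the support of $\Theta-F$ lies in the zero set of an invariant function $t$ with $B(\nabla t,\nabla t)=4t$. The product rule for $\Box(f(t)\varphi)$ then replaces all the radial part formulas.

Several ingredients are classical. The transversal $X+U$ and the weights of the Euler field on it go back to Harish-Chandra. The shrinking cut-off is a form of Atiyah's scaling idea, which Harinck also uses. Lemma 1(a) adapts the familiar $\mathfrak{sl}_2$ computation with a quadratic form, its Laplacian and the Euler field, used for the adjoint action in [Wa, §8.3]. Inequalities like that of Lemma 3 appear under the name "negative defect" in [AG, Ai].

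## 2. The analytic argument

Differential operators act on distributions by extending their action on smooth functions. For $a\in\mathfrak h$, let $L_a$ be the vector field $x\mapsto[a,x]$. A distribution on an open subset of $\mathfrak q$ is *$\mathfrak h$-invariant* if every $L_a$ annihilates it. Since $H$ preserves $B$, every $H$-invariant distribution is $\mathfrak h$-invariant, and $\Box$ commutes with the $L_a$.

**Lemma 1.** *Let $O\subset\mathfrak q$ be open. Let $t$ be a smooth real function on $O$ whose zero set has measure zero and which satisfies $B(\nabla t,\nabla t)=4t$. Define the first-order operator*
$$D\varphi=\tfrac12B(\nabla t,\nabla\varphi)+\tfrac14(\Box t)\varphi .$$

*(a) If $T$ is a distribution on $O$ with $t^kT=0$, where $k\ge1$, then*
$$t^k\,\Box T=-4k\,(D-k+1)(t^{k-1}T)\qquad\text{and}\qquad t^{k+1}\,\Box T=0 .$$

*(b) If $F\in L^1_{\rm loc}(O)$, $P$ has degree $N$, and $P(\Box)F$ is supported in $\{t=0\}$, then $t^NP(\Box)F=0$.*

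*Proof.* For $f\in C^\infty(\mathbb R)$ and any distribution $\varphi$, the product rule gives
$$\Box\big(f(t)\varphi\big)=f(t)\,\Box\varphi+4f'(t)\,D\varphi+4tf''(t)\,\varphi. \tag{1}$$

(a) Take $f(s)=s^k$ and $\varphi=T$. This gives $t^k\Box T=-4k\,t^{k-1}(D+k-1)T$. Since $[D,t]=2t$, the first formula follows. The second is the first with $k+1$ in place of $k$.

(b) Choose $f\in C_c^\infty(\mathbb R)$ with $f(s)=s^N$ near $0$. Then $\varepsilon^Nf(t/\varepsilon)=t^N$ near $\{t=0\}$. So for $\varphi\in C_c^\infty(O)$ and $0<\varepsilon\le1$,
$$\langle t^NP(\Box)F,\varphi\rangle=\int F\cdot\varepsilon^NP(\Box)\big(f(t/\varepsilon)\varphi\big)\,dx. \tag{2}$$
With $g(s)=sf''(s)$, formula (1) gives
$$\Box\big(f(t/\varepsilon)\varphi\big)=f(t/\varepsilon)\,\Box\varphi+4\varepsilon^{-1}\big(f'(t/\varepsilon)\,D\varphi+g(t/\varepsilon)\,\varphi\big).$$
Thus each application of $\Box$ produces terms of the same shape and costs at most one factor $\varepsilon^{-1}$. The function multiplying $F$ in (2) is therefore bounded uniformly in $\varepsilon$. It is supported in $\operatorname{supp}\varphi$, and at any point where $t\ne0$ it vanishes for small $\varepsilon$. By dominated convergence, the integral tends to $0$. ∎

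The next proposition, proved in §4, supplies the function $t$.

**Proposition 2.** *Let $(\mathfrak g,\mathfrak h)$ be nice. Let $\Sigma$ be a non-empty, closed, $H$-invariant subset of $\mathcal V$ that is disjoint from $\mathfrak q^{\rm reg}$. Then there are a relatively compact open subset $O$ of $\mathcal V$ meeting $\Sigma$, and an $\mathfrak h$-invariant function $t$ on $O$ as in Lemma 1, with the following properties.*

*(i) $t=0$ on $\Sigma\cap O$.*

*(ii) For every $\mu\ge0$, the operator $D-\mu$ is injective on the space $\mathcal M$ of $\mathfrak h$-invariant distributions of finite order on $O$ with support in $\Sigma$.*

**Proof of the Theorem.** Suppose that $S=\Theta-F$ is not zero. Apply Proposition 2 to $\Sigma=\operatorname{supp}S$ and work on $O$. Then $S$ is a non-zero element of $\mathcal M$, and $\mathcal M$ is stable under $t$ and $\Box$.

For $T\in\mathcal M$, let $\nu(T)$ be the least $k\ge0$ with $t^kT=0$. It is finite by (i) and (O). If $T\ne0$ and $k=\nu(T)$, then $t^{k-1}T\neq0$. So Lemma 1(a) and (ii) give $t^k\Box T\ne0$ and $t^{k+1}\Box T=0$. In other words,
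$$\nu(\Box T)=\nu(T)+1\qquad(0\ne T\in\mathcal M).$$
With $N=\deg P$, it follows that
$$\nu\big(P(\Box)S\big)=\nu(S)+N>N.$$
But $P(\Box)F=-P(\Box)S$ is supported in $\{t=0\}$, so Lemma 1(b) gives $\nu(P(\Box)S)\le N$. This is a contradiction. ∎

## 3. Positivity at every singular point

**Lemma 3.** *If $(\mathfrak g,\mathfrak h)$ is nice, then $\delta(Z)>0$ for every $Z\in\mathfrak q\setminus\mathfrak q^{\rm reg}$.*

*Proof.* Note first that $\mathfrak s^-\neq0$. Otherwise $Z=A$ and $\mathfrak q_Z=\mathfrak c^-$ would be a Cartan subspace.

We use induction on $\dim\mathfrak s$. If $X=0$, then $\delta(Z)=\dim\mathfrak s^->0$. If $Z$ is distinguished, there is nothing to prove. Otherwise $X\ne0$, and $X$ commutes with a non-zero semisimple $A_1\in\mathfrak s^-$.

Applying (J) to the element $A_1+X$ of $\mathfrak s$ gives
$$\mathfrak s=\mathfrak m_1\oplus\mathfrak c_1\oplus\mathfrak s_1,\qquad \mathfrak m_1=[A_1,\mathfrak s],\quad A_1\in\mathfrak c_1,\quad X\in\mathfrak s_1 .$$
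Choose the triple $(b,X,Y)$ in $\mathfrak s_1$. For a subspace $M$ stable under $\sigma$ and the triple, put
$$d(M)=\operatorname{tr}\big(2-\operatorname{ad}b\mid M^-_Y\big)-\dim M^- .$$
Then $\delta(Z)=d(\mathfrak s_1)+d(\mathfrak c_1)+d(\mathfrak m_1)$. We consider the three terms in turn.

For small $\varepsilon\ne0$, the semisimple element $A+\varepsilon A_1$ has centralizer $\mathfrak g_A\cap\mathfrak g_{A_1}=\mathfrak c\oplus\mathfrak c_1\oplus\mathfrak s_1$. Since $\dim\mathfrak s_1<\dim\mathfrak s$, induction gives $d(\mathfrak s_1)=\delta(A+\varepsilon A_1+X)>0$.

The triple acts trivially on $\mathfrak c_1$, so $d(\mathfrak c_1)=\dim\mathfrak c_1^-\ge0$.

Finally let $M=\mathfrak m_1$. An irreducible $\mathfrak{sl}_2$-module of lowest weight $-j$ has dimension $1+j$. Hence
$$\operatorname{tr}(1-\operatorname{ad}b\mid M_Y)=\dim M.$$
The map $\operatorname{ad}A_1$ is invertible on $M$, commutes with the triple, and exchanges $M^+$ and $M^-$. So $M^+$ and $M^-$ contribute equally to each side of this identity. Therefore $\operatorname{tr}(1-\operatorname{ad}b\mid M^-_Y)=\dim M^-$, and $d(M)=\dim M^-_Y\ge0$. ∎

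## 4. Proof of Proposition 2

### Step 1. Choice of a point

Among the points $Z=A+X$ of $\Sigma$ for which $\dim\mathfrak g_A$ is least, choose one for which $\dim[\mathfrak h,Z]$ is greatest. Use the notation of §1 for this point, and put $n=\dim\mathfrak s^->0$. For $z\in\mathfrak z^-=\mathfrak c^-\oplus\mathfrak s^-$, let $z_{\mathfrak s}$ be its component in $\mathfrak s^-$.

The map $\operatorname{ad}Z$ is nilpotent on $\mathfrak z$ and invertible on $\mathfrak m$. So there are $\rho>0$ and an open neighbourhood $W$ of $Z$ in $\mathfrak z^-\cap\mathcal V$ such that, for $z\in W$,
$$\text{the eigenvalues of $\operatorname{ad}z$ have modulus $<\rho$ on $\mathfrak z$ and $>\rho$ on $\mathfrak m$.} \tag{3}$$
In particular $[\mathfrak m^+,z]=\mathfrak m^-$. Hence $(h,z)\mapsto hz$ is a submersion of $H\times W$ onto an open set $\Omega\subset\mathcal V$.

Let $z\in W\cap\Sigma$. By (3), the generalized kernel of $\operatorname{ad}z$ lies in $\mathfrak z$. By minimality of $\dim\mathfrak z$, it equals $\mathfrak z$. So $z_{\mathfrak s}$ is nilpotent, and (JM) gives $z_{\mathfrak s}\in[\mathfrak s^+,z_{\mathfrak s}]=[\mathfrak s^+,z]$. Moreover, $z$ is one of the points over which we maximized. Thus, for $z\in W\cap\Sigma$,
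$$z_{\mathfrak s}\text{ is nilpotent},\qquad z_{\mathfrak s}\in[\mathfrak h,z],\qquad \dim[\mathfrak h,z]\le\dim[\mathfrak h,Z]. \tag{4}$$

### Step 2. The function $t$

Define a vector field $E$ and a function $t$ on $\Omega$ by
$$E(hz)=h\,z_{\mathfrak s},\qquad t(hz)=B(z_{\mathfrak s},z_{\mathfrak s})\qquad(h\in H,\ z\in W).$$
These are well defined. Indeed, if $z$ and $hz$ both lie in $W$, then (3) forces $h\mathfrak z=\mathfrak z$. So $h$ preserves $\mathfrak c$ and $\mathfrak s$, and $(hz)_{\mathfrak s}=hz_{\mathfrak s}$.

Both $E$ and $t$ are $H$-invariant. They are smooth because their compositions with the submersion $H\times W\to\Omega$ are smooth. Likewise $\{t=0\}$ has measure zero because its preimage does, $B$ being non-degenerate on $\mathfrak s^-\neq0$.

At $z\in W$, the differential of $t$ vanishes on $\mathfrak m^-\subset[\mathfrak h,z]$ and equals $2B(z_{\mathfrak s},\cdot)$ on $\mathfrak z^-$. So $\nabla t=2E$ on $W$, and by invariance on all of $\Omega$. Consequently
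$$B(\nabla t,\nabla t)=4t,\qquad D=E+\tfrac12\operatorname{div}E .$$

We claim that
$$t=0\quad\text{and}\quad\operatorname{div}E=n\qquad\text{on }\Sigma\cap\Omega. \tag{5}$$
By invariance it suffices to check this at $z\in W\cap\Sigma$. There (4) gives
$$t(z)=B(z,z_{\mathfrak s})\in B(z,[\mathfrak h,z])=\{0\}.$$
On $\mathfrak z^-$, the differential $dE_z$ is the projection onto $\mathfrak s^-$, which has trace $n$. By equivariance, $dE_z([a,z])=[a,z_{\mathfrak s}]$ for $a\in\mathfrak m^+$. So $dE_z$ preserves $\mathfrak m^-$ and acts there as $\operatorname{ad}z_{\mathfrak s}\circ(\operatorname{ad}z|_{\mathfrak m})^{-1}$. The two factors commute and the first is nilpotent, so this map has trace $0$. This proves (5), and with it (i).

### Step 3. Coordinates

We have $[\mathfrak h,Z]=\mathfrak m^-\oplus[\mathfrak s^+,X]$, and therefore
$$\mathfrak q=[\mathfrak h,Z]\oplus\mathfrak c^-\oplus U .$$
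Let $\mathfrak v$ be a complement of $\mathfrak h_Z$ in $\mathfrak h$. By the inverse function theorem,
$$(v,c,u)\longmapsto e^{\operatorname{ad}v}(Z+c+u)$$
is a diffeomorphism from a neighbourhood of $0$ in $\mathfrak v\times\mathfrak c^-\times U$ onto a relatively compact open subset $O$ of $\Omega$ containing $Z$. Take the neighbourhood so small that the points $z=Z+c+u$ lie in $W$ and satisfy
$$\mathfrak q=[\mathfrak h,z]+\mathfrak c^-+U. \tag{6}$$

Write $u=\sum u_iw_i$ and put $\lambda_i=1+n_i/2>0$. Since $[b,z]=2X-\sum n_iu_iw_i$, we have
$$E(z)=X+u=\tfrac12[b,z]+\sum_i\lambda_iu_iw_i. \tag{7}$$
This identity has two consequences.

First, suppose $z\in\Sigma$. The dimension bound in (4) shows that the sum (6) is direct. By (4) and (7), the vector $\sum\lambda_iu_iw_i$ lies in $[\mathfrak h,z]\cap U=\{0\}$, so $u=0$. Since $\Sigma$ is invariant,
$$\Sigma\cap O\subset\{u_1=\dots=u_r=0\}. \tag{8}$$

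Second, apply $e^{\operatorname{ad}v}$ to (7). At the point $x=e^{\operatorname{ad}v}z$, the vector field $E-\sum\lambda_iu_i\partial_{u_i}$ has the value $\frac12[e^{\operatorname{ad}v}b,x]$. It is therefore a combination of the fields $L_a$ with smooth coefficients. Hence
$$ET=\sum_i\lambda_iu_i\,\partial_{u_i}T\qquad\text{for every $\mathfrak h$-invariant distribution $T$ on $O$.} \tag{9}$$

### Step 4. Injectivity

Let $0\ne T\in\mathcal M$ and $\mu\ge0$. By (8) and (O), there is a monomial $u^\alpha$ of largest degree with $u^\alpha T\neq0$. Then $u_iu^\alpha T=0$ for every $i$. Differentiating this with respect to $u_i$ gives
$$u^\alpha u_i\,\partial_{u_i}T=-(\alpha_i+1)\,u^\alpha T.$$
So by (9),
$$u^\alpha(D-\mu)T=\Big(\tfrac12\operatorname{div}E-\sum_i\lambda_i(\alpha_i+1)-\mu\Big)\,u^\alpha T .$$
By (5), on the support of $T$ the smooth function in parentheses takes the value
$$-\tfrac12\delta(Z)-\sum_i\lambda_i\alpha_i-\mu .$$
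This is negative by Lemma 3. As $u^\alpha T\neq0$, we conclude that $(D-\mu)T\ne0$. This proves (ii), and completes the proofs of Proposition 2 and the Theorem. ∎

**Remark.** Hypothesis 1 of the Theorem can be weakened to $P(\Box)\Theta=G$ with $G\in L^1_{\rm loc}(\mathcal V)$. In that case $P(\Box)S=G-P(\Box)F$. The proof of Lemma 1(b) applies to this distribution, because the extra term $\int G\,\varepsilon^Nf(t/\varepsilon)\varphi\,dx$ also tends to $0$.
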